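\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{step}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{step}\noindent
  (\thestep)\ \emph{#1}\par\medskip}
\newcommand{\cost}{\operatorname{cost}}

\title{Fitting planar graphs into fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n)$ be the least $b$ such that every $n$-vertex planar graph is a subgraph of a fan in which each vertex has been blown up to a clique of size $b$. Distel, Dujmovi\'c, Joret, Micek, Morin and Wood proved that $f(n)=O(\sqrt n\log^2n)$, and asked whether $f(n)=O(\sqrt n)$. We show that the answer is no, even for graphs of maximum degree four. In fact, we determine $f(n)$ to within a factor of order $\log\log n$: it is $\Omega(\sqrt{n\log n/\log\log n})$ and $O(\sqrt{n\log n\log\log n})$.
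\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, logarithms are binary, and implicit constants are absolute. We write $d_G$ for distance in a graph $G$ (infinite between different components), and $B(v,r)$ for the set of vertices at distance at most $r$ from $v$. The \emph{bandwidth} of $G$ is the least $\beta$ for which the vertices can be listed so that the ends of each edge are at most $\beta$ places apart. The \emph{$b$-blowup} of a graph is obtained by replacing each vertex with a clique of size $b$, and each edge with a complete bipartite graph. A \emph{fan} is a path together with one more vertex, the \emph{centre}, adjacent to all the others.

The separator theorem of Lipton and Tarjan \cite{LT} has a strengthening in terms of blowups: every $n$-vertex planar graph is a subgraph of the $O(\sqrt n)$-blowup of a graph of treewidth at most two \cite{AST}. Fans are among the simplest graphs of treewidth two, so one may hope that they already suffice. Let $f(n)$ be the least $b$ such that every $n$-vertex planar graph is a subgraph of the $b$-blowup of a fan. Up to a factor of two, $f(n)$ is also the least $b$ such that every $n$-vertex planar graph has bandwidth at most $b$ after the deletion of at most $b$ vertices.\footnote{In the $b$-blowup of a fan, deleting the clique of the centre leaves bandwidth less than $2b$. Conversely, given a listing of bandwidth at most $b$, cut it into consecutive groups of $b$ vertices, and assign the deleted vertices to the centre.}

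Square grids show that $f(n)=\Omega(\sqrt n)$, because the $b$-blowup of a fan has treewidth less than $3b$. Distel, Dujmovi\'c, Joret, Micek, Morin and Wood \cite{fans} proved that $f(n)=O(\sqrt n\log^2n)$. They delete vertices until all balls are small, and then use volume-respecting embeddings, following Feige \cite{Feige} and Rao \cite{Rao}. They asked whether the logarithmic factor can be removed. We show that it cannot:

\begin{theorem}\label{thm:lower}
There exists $c>0$ such that for all sufficiently large $n$, some $n$-vertex planar graph of maximum degree at most four is not a subgraph of the $b$-blowup of any fan with
$$b\leq c\sqrt{\frac{n\log n}{\log\log n}}.$$
\end{theorem}

We also show that this is the correct power of the logarithm:

\begin{theorem}\label{thm:upper}
For all sufficiently large $n$ and all $b\geq(\log n)^{57}$, every $n$-vertex planar graph $G$ has a set $X$ of $O((n/b)\log n\log\log n)$ vertices such that $G-X$ has bandwidth $O(b)$. In particular,
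$$f(n)=O\left(\sqrt{n\log n\log\log n}\right).$$
\end{theorem}

Thus $f(n)=\sqrt n(\log n)^{1/2+o(1)}$. We do not know how to close the remaining gap of $\log\log n$.

The idea behind Theorem~\ref{thm:lower} comes from Hajebi's recent paper on cographs in chordal graphs \cite{Hajebi}. He places intervals of geometrically growing lengths on one line, with the same total weight at every scale. He then shows that an induced cograph, which is governed by a laminar family and hence by an outerplanar graph, can collect only a bounded number of scales' worth of them. We too superpose equally expensive scales on one line. Here the laminar family is what lets all the scales be drawn in the plane together, and it is the deleted set that cannot pay for all of them.

The proof of Theorem~\ref{thm:upper} first orders most of the vertices well, by recursive partition into far-apart sets, and then repairs the order in stages. Discarding a few points to obtain such a partition is standard in metric Ramsey theory \cite{BLMN}. Separators made of two paths from a root go back to \cite{LT}, and our random shifts resemble the random delays of Leighton, Maggs and Rao \cite{LMR}.

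\section{Proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n$ be large, and let
$$k=\left\lfloor\frac{\log n}{3\log\log n}\right\rfloor,\qquad N=k^{k+1},\qquad w=\left\lfloor\sqrt{n/k}\right\rfloor.$$
Then $N\leq w$ and $\log w\leq k^2$. For $1\leq t\leq k+1$, partition $\{1,\ldots,N\}$ into intervals of $k^t$ consecutive integers, called \emph{$t$-blocks}. The blocks form a laminar family. Let $H=1+k+\cdots+k^{k-1}$, and partition $\{1,\ldots,H\}$ into intervals $E_1,\ldots,E_k$, in increasing order, with $|E_t|=k^{t-1}$. Note that $\max E_t\leq k^t$ and $H\leq N/2$.

We draw three kinds of curves in the plane.
\begin{itemize}
\item For $1\leq i\leq N$, the \emph{wire} $i$ is the segment from $(i,0)$ to $(i,H)$.
\item For $t\leq k$, each $t$-block $\{i,\ldots,i'\}$ has one \emph{hook} for each $h\in E_t$. It runs left from $(i',h)$ to $(i-h/N,h)$, and then down to $(i-h/N,-t)$.
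\item For $1\leq t\leq k$, each $(t+1)$-block $\{i,\ldots,i'\}$ has $k^t$ \emph{bars}. These are horizontal segments at distinct heights in $(-t,-t+1)$, each running from abscissa $i-(\max E_t)/N$ to abscissa $i'$.
\end{itemize}

\sta{\label{st:drawing} Curves of the same kind are disjoint, and bars do not meet wires. A hook of a $t$-block meets exactly the wires of that block and the bars of the $(t+1)$-block containing it, once each.}

Consider a hook of height $h'$ belonging to a $t'$-block with first element $j$. Its vertical part has abscissa $j-h'/N$. If $\{i,\ldots,i'\}$ is a $t$-block with $t\leq t'$, then $j\leq i$ or $j>i'$ by laminarity. So this abscissa lies outside $[i-h/N,i']$ for all $h<h'$. Hence the vertical part misses all lower hooks, and all bars of $t$-blocks with $t\leq t'$. It ends above the bars of $t$-blocks with $t>t'+1$. The other assertions can be read off the coordinates. This proves \eqref{st:drawing}.
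\medskip

Let $F$ be the planar graph whose vertices are the points $(i,0)$ and the points where two curves meet, with edges joining consecutive vertices along each curve, and with a binary tree on $w$ vertices, of depth at most $\log w$, attached by its root at each point $(i,0)$. The maximum degree of $F$ is at most four. Wires meet hooks in $NH$ points, and bars meet hooks in $\sum_{t=1}^k(N/k^{t+1})k^{2t}=NH$ points. So $|V(F)|=Nw+2NH\leq2Nw$.

\sta{\label{st:robust} If $X\subseteq V(F)$ and $|X|\leq N/100$, then $F-X$ has bandwidth at least $kw/40$.}

Call a hook or a bar \emph{intact} if it avoids $X$, and a wire \emph{intact} if both it and its tree avoid $X$. For a $(t+1)$-block $P$, let $x(P)$ be the number of vertices of $X$ on the hooks of the $t$-blocks inside $P$; these hooks contain all vertices of the bars of $P$. Let $y(P)$ be the number of wires of $P$ that are not intact.

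Choose $t\in\{2,\ldots,k\}$ uniformly at random, and then a uniformly random $(t+1)$-block $P$. Since hooks are disjoint, each vertex of $X$ is counted in $x(P)$ for at most one $P$, over all the scales together. Therefore
$$\mathbb E\left[\frac{x(P)}{k^t}+\frac{y(P)}{k^{t+1}}\right]\leq\frac{k}{k-1}\cdot\frac{|X|}{N}+\frac{|X|}{N}<\frac14.$$
Fix $t$ and $P$ with $x(P)<k^t/4$ and $y(P)<k^{t+1}/4$. Then some bar of $P$ is intact; let $v$ be one of its vertices. Fewer than $k/4$ of the $t$-blocks inside $P$ have no intact hook, since each has $k^{t-1}$ hooks. So at least $k^{t+1}/2$ intact wires of $P$ meet an intact hook of their $t$-block.

From any vertex in the tree of such a wire, we reach $v$ in $F-X$ by following the tree, the wire, the hook and the bar. These take at most $k^t$, $k^t$, $2k^t$ and $k^t$ steps respectively. Thus $F-X$ has at least $wk^{t+1}/2$ vertices within distance $5k^t$ of $v$, and its bandwidth is at least $(wk^{t+1}/2-1)/(10k^t)\geq kw/40$. This proves \eqref{st:robust}.
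\medskip

Let $G$ consist of $m=\lfloor n/(2Nw)\rfloor$ disjoint copies of $F$, with isolated vertices added so that $|V(G)|=n$. Since $n\geq kw^2$ and $w\geq N$, we have $mN\geq kw/4$. Suppose that $G$ is a subgraph of the $b$-blowup of a fan, where $b\leq kw/400$. Then deleting at most $b$ vertices from $G$ leaves bandwidth less than $2b<kw/40$. But some copy of $F$ loses at most $b/m\leq N/100$ vertices, contrary to \eqref{st:robust}. Since $kw\geq\sqrt{nk}/2$, this completes the proof of Theorem~\ref{thm:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

We use the following theorem of Busch, LaFortune and Tirthapura \cite{BLT}:

\begin{theorem}\label{thm:cover}
There is a positive integer $\kappa$ such that for every planar graph $T$ and every integer $s\geq1$, there is a family $\mathcal Q$ of nonempty subsets of $V(T)$ with the following properties: every ball $B(v,s)$ is contained in a member of $\mathcal Q$; any two vertices of a member are at distance at most $\kappa s$ in $T$; and every vertex lies in at most $\kappa$ members.
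\end{theorem}

A set of edges is \emph{even} if every vertex is incident with an even number of them. We add sets modulo two. In a plane triangulation, every even set is the boundary of a set of faces, which is unique up to complementation. So an even set divides the faces into two classes, and we say that it \emph{separates} faces in different classes. If a sum of even sets separates two faces, then so does one of the summands.

Our first lemma says that if short cycles enclose few vertices, then a set can be split cheaply into two far-apart parts. We may pay either by deleting a vertex from the graph, at price $1$, or by dropping it from the set, at price $\lambda$.

\begin{lemma}\label{lem:split}
Let $T$ be a plane triangulation, let $o\in V(T)$, let $\lambda>0$, and let $s\geq 1$ be an integer. Let $U\subseteq V(T)$ with $|U|=m\geq12$. Suppose that every cycle $C$ disjoint from $B(o,1)$ has at most $|C|/\lambda$ vertices of $U$ strictly on its side not containing $o$. Then there exist $X\subseteq V(T)$ and $Z\subseteq U$ with
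$$|X|+\lambda|Z|=O\big(s\log(2+\lambda m/s)\big),$$
and a partition of $U\setminus(X\cup Z)$ into two sets, each of size at most $3m/4$, which are at distance more than $s$ in $T-X$.
\end{lemma}

\begin{proof}
Take $\mathcal Q$ from Theorem~\ref{thm:cover}, choose $c_Q\in Q$ for each $Q\in\mathcal Q$, and let $R=3\kappa s$ and $\sigma=10R$. Call $Q$ \emph{heavy} if $|U\cap B(c_Q,R)|\geq s/\lambda$, and \emph{light} otherwise. Let $Y$ be the union of the heavy sets. For each light $Q$ and each $u\in U\cap Q$, fix a path of length at most $\kappa s$ from $u$ to $c_Q$, and call it a \emph{tether} of $u$.

For $P\subseteq V(T)$, let $Z(P)$ be the set of vertices of $U$ with a tether meeting $P$, and let
$$\cost(P)=|P\cap Y|+\lambda|Z(P)|.$$
This function is monotone and subadditive. Let $D(v)$ be the least cost of the vertex set of a path from $o$ to $v$.

\sta{\label{st:lip} We have $D(o)\leq2s$. If $d_T(u,v)\leq5R$, then $|D(u)-D(v)|\leq\sigma$.}

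It suffices to show that a path $P$ with at most $s$ vertices costs at most $2s$. If $P$ meets a tether coming from a light set $Q$, then $Z(P)\subseteq B(c_Q,2\kappa s+s)\subseteq B(c_Q,R)$, and so $\lambda|Z(P)|<s$. This proves \eqref{st:lip}.
\medskip

Our goal is to bound $D$. Fix a vertex $y$. For real $t<D(y)$, let $K_t$ be the vertex set of the component containing $y$ in the subgraph induced by $\{v:D(v)>t\}$, and let $M(t)=|U\cap K_t|$. By \eqref{st:lip}, if $v\in K_t$ then $B(v,5R)\subseteq K_{t-\sigma}$. Let $\partial_t$ be the set of vertices of $K_t$ with a neighbour outside $K_t$. Any such neighbour $v'$ has $D(v')\leq t$.

\sta{\label{st:end} If $2\sigma\leq t<D(y)$ and $M(t)<s/\lambda$, then $D(y)\leq t+2\sigma$.}

We may assume that $D(y)>t+\sigma$. Since $o\notin K_{t+\sigma}$, there is a path $P$ in $K_{t+\sigma}$ from $y$ to $\partial_{t+\sigma}$. All vertices within distance $5R$ of $P$ lie in $K_t$. Hence $P$ meets no heavy set, and $Z(P)\subseteq U\cap K_t$. So $P$ costs less than $s$, and $D(y)\leq t+\sigma+s$. This proves \eqref{st:end}.
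\medskip

Among the vertices $c_Q$ with $Q$ heavy, choose a maximal set at pairwise distance more than $2R$, and call its members \emph{hubs}. Every vertex of $Y$ is within distance $3R$ of a hub. Let $k_t=|\partial_t\setminus Y|$, and let $h_t$ be the number of hubs within distance $3R$ of $\partial_t$.

\sta{\label{st:cycle} If $t\geq2\sigma$ and $D(y)>t+\sigma$, then $\lambda M(t+\sigma)\leq k_t+7Rh_t$.}

Fix faces $f_y$ and $f_o$ incident with $y$ and $o$. Let $\Gamma$ be the boundary of the set of faces that have all three vertices in $K_t$. Then $\Gamma$ separates $f_y$ from $f_o$, and the ends of its edges lie in $\partial_t$. For $x\in\partial_t\cap Y$, let $P_x$ be a path of length at most $3R$ from $x$ to a hub $c(x)$. For $x\in\partial_t\setminus Y$, let $c(x)=x$ and let $P_x$ be trivial.

Form a multigraph with an edge $c(x)c(x')$ for each $xx'\in\Gamma$, and represent this edge by the walk in $T$ made of $P_x$, $xx'$ and $P_{x'}$. These walks sum to $\Gamma$. The multigraph has even degrees, so it decomposes into cycles, possibly of length one or two. One of these cycles is represented by a closed walk whose edges sum to an even set separating $f_y$ from $f_o$. The cycle visits each vertex of the multigraph at most once, so the walk has length at most $k_t+(6R+1)h_t$.

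Consequently some cycle $C$ of $T$, of length at most $k_t+7Rh_t$, separates $f_y$ from $f_o$ and lies within distance $3R$ of $\partial_t$. By \eqref{st:lip}, $C$ is disjoint from both $B(o,1)$ and $K_{t+\sigma}$. So all of $K_{t+\sigma}$ lies on the side of $C$ not containing $o$. This proves \eqref{st:cycle}.

\sta{\label{st:halve} There is $\Delta=O(s)$ such that $M(t_0+\Delta+\sigma)\leq M(t_0-\sigma)/2$ whenever $t_0\geq2\sigma$ and $D(y)>t_0+\Delta+\sigma$.}

We integrate \eqref{st:cycle} over $t\in[t_0,t_0+\Delta]$. Write $M=M(t_0-\sigma)$. If $v\in\partial_t\setminus Y$, then $v\in K_{t_0}$ and $t<D(v)\leq t+\lambda|Z(\{v\})|$. Each vertex of $U$ has at most $\kappa$ tethers, and if one of them meets $K_{t_0}$, then that vertex lies in $K_{t_0-\sigma}$. Hence
$$\int k_t\,dt\leq\lambda\sum_{v\in K_{t_0}}|Z(\{v\})|\leq\lambda\kappa(\kappa s+1)M.$$
If a hub $c$ is counted by $h_t$, then $|D(c)-t|\leq\sigma$ and $B(c,R)\subseteq K_{t_0-\sigma}$. These balls are disjoint, and each contains at least $s/\lambda$ vertices of $U$. So $\int h_t\,dt\leq2\sigma\lambda M/s$. Altogether $\Delta\cdot M(t_0+\Delta+\sigma)=O(sM)$, and we may take $\Delta$ to be a large constant multiple of $s$. This proves \eqref{st:halve}.
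\medskip

Since $M(t)\leq m$, repeated use of \eqref{st:halve}, followed by \eqref{st:end}, shows that
$$D(y)=O\big(s\log(2+\lambda m/s)\big)\quad\text{for every vertex }y.$$
For each vertex $v$, now let $P_v$ be a path from $o$ to $v$ of cost $D(v)$. For each edge $e=uv$, let $\Gamma_e$ be the even set $E(P_u)+E(P_v)+\{e\}$. Assign each vertex of $U$ to an incident face, and let the \emph{weight} of a set of faces be the number of vertices assigned to them.

\sta{\label{st:balance} For some edge $e$, both classes of faces of $\Gamma_e$ have weight at least $m/4$.}

Suppose instead that each $\Gamma_e$ has a class $A_e$ of weight less than $m/4$. If a face $f$ has edges $e_1,e_2,e_3$, then $A_{e_1}+A_{e_2}+A_{e_3}$ has boundary $\{e_1,e_2,e_3\}$, so it equals $\{f\}$ or its complement. Its weight is less than $3m/4\leq m-3$, so it equals $\{f\}$. Now sum over all faces. Each $A_e$ appears twice, so the set of all faces is empty, which is absurd. This proves \eqref{st:balance}.
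\medskip

For this edge $e=uv$, let $P=V(P_u)\cup V(P_v)$, $X=P\cap Y$ and $Z=Z(P)$. Then $|X|+\lambda|Z|\leq D(u)+D(v)$. Every vertex of $U\cap P$ lies in a heavy set or on its own tether, and so belongs to $X\cup Z$. For a vertex outside $P$, all incident faces are in the same class. This divides $U\setminus(X\cup Z)$ into two sets of size at most $3m/4$, and every path between them meets $P$.

Suppose that such a path has length at most $s$ and avoids $X$. It is contained in some $Q\in\mathcal Q$. Since it meets $P\setminus X$, the set $Q$ is light. But then the tethers from its two ends to $c_Q$ join those ends while avoiding $P$, a contradiction. This completes the proof of Lemma~\ref{lem:split}.
\end{proof}

We deduce that most vertices of any planar graph can be ordered well.

\begin{lemma}\label{lem:order}
Let $n\geq4$, $a\geq12$ and $0<\delta<1$, and let $\Lambda=\log n\cdot\log(\delta^{-1}\log n)$. Let $G$ be a planar graph with $W\leq n$ vertices. Then there exist $X,Z\subseteq V(G)$ with $|X|=O(\Lambda W/(\delta a))$ and $|Z|\leq\delta W$, and a numbering $\varphi$ of $V(G)\setminus(X\cup Z)$ by consecutive integers, such that
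$$|\varphi(u)-\varphi(v)|\leq a\cdot d_{G-X}(u,v)$$
for all numbered vertices $u,v$.
\end{lemma}

\begin{proof}
Let $\lambda=\gamma\Lambda/(\delta a)$, where $\gamma$ is a large constant. We first break $G$ into \emph{parts} by repeating the following step on the graph that remains.

If at most $a$ vertices remain, they form the last part. Otherwise, extend the remaining graph to a plane triangulation. If some cycle $C$ has more than $|C|/\lambda$ vertices strictly inside it, choose one with as few vertices inside as possible. Let these vertices form a part $U$, put $V(C)$ into $X$, and remove $U\cup V(C)$. If there is no such cycle, let $C$ be the outer triangle, and let all remaining vertices form the last part $U$.

In both cases, take $C$ with everything drawn inside it, and add a vertex $o$ outside, adjacent to all of $C$. The result is a triangulation $T_U$ containing $G[U]$. By the choice of $C$, the hypothesis on cycles in Lemma~\ref{lem:split} holds in $T_U$ for every subset of $U$. So far $|X|\leq\lambda W$, and no edge of $G$ joins different parts.

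Now split each part $U$ recursively. Given a subset of size $m>a$, apply Lemma~\ref{lem:split} to it in $T_U$ with $s=\lceil m/a\rceil$. Add the deleted vertices other than $o$ to $X$, add the dropped vertices to $Z$, and recurse on the two resulting sets. Each vertex belongs to $O(\log n)$ of the sets that we split. So the total price, summed over all applications, is
$$O\big((W/a)\log n\cdot\log(2+\lambda a)\big)=O\big((W/a)\Lambda\log\gamma\big),$$
which is at most $\delta\lambda W$ if $\gamma$ is large enough. Hence $|X|\leq2\lambda W$ and $|Z|\leq\delta W$.

Number the vertices outside $X\cup Z$ so that those in each part, and in each set of the recursion, are consecutive. Vertices in different parts are at infinite distance in $G-X$. If $u,v$ were separated when a set of size $m$ was split, then $|\varphi(u)-\varphi(v)|<m$ and $d_{G-X}(u,v)>m/a$. If they lie in the same part and were never separated, then $|\varphi(u)-\varphi(v)|\leq a$. This completes the proof of Lemma~\ref{lem:order}.
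\end{proof}

It remains to deal with the dropped vertices. We need the one-dimensional Hardy--Littlewood maximal inequality, in the following form. For a finite multiset $S$ of real numbers and $H>0$, let $\Omega(S,H)$ be the union of all open intervals $J$ that contain more than $H|J|$ points of $S$, where $|J|$ denotes length.

\begin{lemma}\label{lem:max}
The open set $\Omega(S,H)$ contains $S$ and has measure at most $2|S|/H$. If $(\alpha,\beta)$ is one of its components and $\ell>0$, then each of $(\alpha,\alpha+\ell]$ and $[\beta-\ell,\beta)$ contains at most $H\ell$ points of $S$.
\end{lemma}

\begin{proof}
Any short enough interval around a point of $S$ is one of the intervals $J$. Every compact subset of $\Omega(S,H)$ is covered by finitely many of the intervals $J$, with no point in three of them; this gives the bound on the measure. The last assertion holds because $\alpha,\beta\notin\Omega(S,H)$.
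\end{proof}

An \emph{$(L,b,z)$-layout} of a graph $G$ is a function $p\colon V(G)\to\mathbb R$, together with a set of at most $z$ \emph{loose} vertices, such that
\begin{itemize}
\item $|p(u)-p(v)|\leq L$ for every edge $uv$; and
\item $|p(u)-p(v)|\geq1/b$ for all distinct vertices $u,v$ that are not loose.
\end{itemize}
If $z<1$, then listing the vertices by $p$ shows that $G$ has bandwidth at most $Lb$. The next lemma reduces $z$ while hardly changing $L$ and $b$.

\begin{lemma}\label{lem:repair}
There are constants $\eta_0\in(0,1/2)$ and $C$ with the following property. Let $n\geq4$, $0<\eta\leq\eta_0$, $L\geq1$ and $b\geq\eta^{-28}$. Let $G$ be a planar graph on at most $n$ vertices with an $(L,b,z)$-layout. Then there is a set $X$ of at most $C\eta^{-31}(z/b)\log n\log\log n$ vertices such that $G-X$ has a $((1+C\eta)L,(1+C\eta)b,\eta z)$-layout.
\end{lemma}

\begin{proof}
Throughout, $\eta_0$ is assumed small. Let $p$ be the given layout, and let $\delta=\eta^4$. Let $\Omega=\Omega(S,\eta^2b)$, where $S$ is the multiset of positions of loose vertices, so that $|\Omega|\leq2z/(\eta^2b)$. Let $r(x)$ be the distance from $x\in\mathbb R$ to $\mathbb R\setminus\Omega$. For a component $I$ of $\Omega$, let $V_I=p^{-1}(I)$. By Lemma~\ref{lem:max}, $V_I$ has at least one and at most $\eta^2b|I|$ loose vertices. Hence
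$$|V_I|\leq b|I|+1+\eta^2b|I|\leq(1+2\eta^2)b|I|.$$

We will delete some vertices, \emph{discard} some, and \emph{place} each of the others at a new position $p'(v)$. A vertex with $p(v)\notin\Omega$ is placed at $p(v)$. If $|I|\leq\eta$, we place the vertices of $V_I$ at points dividing $I$ into $|V_I|+1$ equal intervals. These intervals have length at least $1/((1+3\eta^2)b)$.

Now fix a component $I$ with $|I|>\eta$, and note that $b|I|\geq\delta^{-6}$. Apply Lemma~\ref{lem:order} to $G[V_I]$ with $\delta$ and $a=\delta^6b$. We obtain a set $X_I$, which we delete; a set of at most $\delta|V_I|$ vertices, which we discard; and a numbering $\varphi$ of the rest. Write $d_I$ for distance in $G[V_I]-X_I$.

Going along $\varphi$, alternately take $\lfloor\delta^5b|I|\rfloor$ vertices to form a \emph{piece}, and discard the next $\lceil\delta^6b|I|\rceil$ vertices; the last group may be shorter. Then $d_I(u,v)>|I|$ whenever $u,v$ lie in different pieces. Also discard from the pieces all vertices with $r(p(v))\leq\delta|I|$. So far we have discarded $O(\delta b|I|)$ vertices of $V_I$. Let
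$$w=\delta^{-2}/b,$$
so that $w\leq\delta^4|I|$ and $w\leq\eta$. We first spread out each piece on its own.

\sta{\label{st:piece} After discarding at most $4\delta|A|$ vertices from a piece $A$, there is a real function $q$ on the rest of $A$ such that, for all distinct $u,v$,
$$|q(v)-p(v)|\leq4\delta^2|I|\qquad\text{and}\qquad w\leq|q(u)-q(v)|\leq L\,d_I(u,v).$$}

Let $H=\delta^3b$ and $\Omega_A=\Omega(p(A),H)$, so that $|\Omega_A|\leq2|A|/H\leq2\delta^2|I|$. For each component $J$ of $\Omega_A$, discard the vertices of $A$ with positions in $J$ and within $\delta|J|$ of an end of $J$. By Lemma~\ref{lem:max}, this discards at most $2\delta H|\Omega_A|\leq4\delta|A|$ vertices. Let
$$g(x)=x-(1-\delta)\,|\Omega_A\cap(-\infty,x)|.$$
This function is increasing and $1$-Lipschitz, and $|g(J)|=\delta|J|$ for each component $J$. At most $H|J|$ vertices of $A$ have positions in $J$, and $Hw=\delta$. So we may list the remaining ones in the order given by $\varphi$, and let $q$ send the $i$th to the point of $g(J)$ at distance $(i-\frac12)w$ from its left end.

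The values of $q$ are at least $w$ apart, and $|q(v)-p(v)|\leq2|\Omega_A|\leq 4\delta^2|I|$. If $u,v$ come from the same component, then $|q(u)-q(v)|\leq wa\,d_I(u,v)\leq d_I(u,v)$. If they come from components $J\neq J'$ at distance $\ell$, then
$$|q(u)-q(v)|\leq\delta|J|+\ell+\delta|J'|\leq|p(u)-p(v)|\leq L\,d_I(u,v).$$
This proves \eqref{st:piece}.
\medskip

Next we shift the pieces. For each piece $A$, choose $\xi_A\in[-1,1]$ uniformly and independently, and for each remaining $v\in A$ let
$$q'(v)=q(v)+\xi_A\,\eta\,r(q(v)).$$
Since $r$ is $1$-Lipschitz, this multiplies differences within a piece by factors between $1-\eta$ and $1+\eta$. Also $q(v)\in I$, $r(q(v))\geq\delta|I|/2$, and $|q'(v)-p(v)|\leq2\eta\,r(p(v))$. Partition $\mathbb R$ into half-open \emph{cells} of length $w$.

\sta{\label{st:cells} There is an integer $B=(1+O(\eta))bw$ such that, for some choice of the $\xi_A$, we can discard $O(\delta b|I|)$ more vertices of $V_I$ so that each cell contains at most $B$ of the remaining points $q'(v)$.}

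Consider a cell with midpoint $t$ in which some $q'(v)$ can land. We have $w+4\delta^2|I|\leq\eta^2r(q(v))$, so both $q(v)$ and $p(v)$ lie within $(\eta+\eta^2)r(q(v))$ of $t$. It follows that $t\in I$, that $r(t)\geq\delta|I|/4$, and that $r(q(v))=(1+O(\eta))r(t)$. Thus $p(v)$ lies in an interval centred at $t$ of length $(1+O(\eta))\cdot2\eta r(t)$, which does not depend on $v$.

This interval lies within $2r(t)$ of an end of $I$, so by Lemma~\ref{lem:max} it holds at most $2\eta^2b\,r(t)$ loose vertices. The other vertices in it are $1/b$ apart, and $\eta b\,r(t)\geq1/\eta$. Hence at most $(1+O(\eta))\cdot2\eta b\,r(t)$ vertices can land in the cell. Each does so with probability at most $w/(2\eta r(q(v)))$. So the expected number of points in the cell is at most an integer $B=(1+O(\eta))bw$, the same for all cells.

The pieces contribute independently, and each contributes at most two points to the cell. So the variance of this number is at most $2B$, and its expected excess over $B$ is at most $\sqrt{2B}=O(1/\delta)$. The cells that can be hit lie inside $I$, so there are at most $|I|/w$ of them. The expected total excess is therefore $O(|I|/(\delta w))=O(\delta b|I|)$. This proves \eqref{st:cells}.
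\medskip

Divide each cell into $B$ equal intervals, and place the remaining vertices $v$ with $q'(v)$ in that cell at midpoints of distinct intervals. These positions are at distance at least $w\geq1/b$ from the ends of $I$.

Do this for every component $I$ with $|I|>\eta$, and let $X$ be the union of the sets $X_I$. Any two placed vertices are now at least $1/((1+O(\eta))b)$ apart. The number of discarded vertices is $O(\delta b|\Omega|)=O(\eta^2z)$, which is at most $\eta z$. With $\Lambda$ as in Lemma~\ref{lem:order},
$$|X|=O(\Lambda\delta^{-7}|\Omega|)=O\big(\eta^{-31}(z/b)\log n\log\log n\big).$$

\sta{\label{st:stretch} For all placed vertices $u,v$, we have $|p'(u)-p'(v)|\leq(1+4\eta)L\,d_{G-X}(u,v)$.}

We may assume that $d=d_{G-X}(u,v)$ is finite and positive. Fix a path of length $d$ from $u$ to $v$ in $G-X$. Every placed vertex $x$ satisfies $|p'(x)-p(x)|\leq2\eta\,r(p(x))+\eta$, and $|p(u)-p(v)|\leq Ld$. So we are done if $r(p(u))+r(p(v))\leq Ld$.

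This inequality holds if the path is not contained in a single $V_I$, because then the positions along the path reach or cross $\mathbb R\setminus\Omega$. So assume that the path lies in $V_I$. If $|I|\leq\eta$, then $|p'(u)-p'(v)|\leq\eta$. Otherwise $d=d_I(u,v)$. If $u,v$ are in different pieces, then $r(p(u))+r(p(v))\leq|I|<d$. If they are in the same piece, then \eqref{st:piece} gives $|p'(u)-p'(v)|\leq(1+\eta)Ld+2w$. This proves \eqref{st:stretch}.
\medskip

Finally, extend $p'$ to the discarded vertices by McShane's formula \cite{McShane}: let $p'(x)$ be the minimum of $p'(u)+(1+4\eta)L\,d_{G-X}(u,x)$ over the placed vertices $u$ in the component of $x$, or $0$ if there are none. By \eqref{st:stretch}, $p'$ changes by at most $(1+4\eta)L$ along every edge of $G-X$. Declaring the discarded vertices of $G-X$ to be loose completes the proof of Lemma~\ref{lem:repair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
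The zero function, with every vertex loose, is a $(1,b,n)$-layout of $G$. Apply Lemma~\ref{lem:repair} successively with $\eta_j=\eta_0/j^2$, for $j=1,\ldots,\lceil\log n\rceil$. This is allowed, since $\eta_j^{-28}\leq(\log n)^{57}\leq b$ for large $n$.

After $j$ steps there are at most $n\eta_0^j/(j!)^2$ loose vertices, so at the end there are none. Since $\prod_j(1+C\eta_j)=O(1)$, the final graph has an $(O(1),O(b),0)$-layout, and hence bandwidth $O(b)$. The total number of deleted vertices is at most
$$C\,\frac nb\,\log n\log\log n\sum_{j\geq1}\frac{\eta_j^{-31}}{((j-1)!)^2}=O\left(\frac nb\,\log n\log\log n\right).$$
Taking $b=\sqrt{n\log n\log\log n}$ gives the bound on $f(n)$. This completes the proof of Theorem~\ref{thm:upper}.
\end{proof}

\end{document}
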